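# Superfluid fraction of quantum bright solitons in a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground-state superfluid fraction of $N$ bosons in a boosted ring and prove a comparison principle. Among all external potentials and pair interactions with given bounds on the moduli of their Fourier coefficients, the superfluid fraction is smallest when every coefficient is negative and saturates its bound. The same holds for the flow energy at every boost. In a cosine lattice, the superfluid fraction of an attractive gas therefore decreases strictly with the attraction and the lattice depth for every $N\ge2$. It lies between two sharp one-atom values, and the moment of inertia is smallest at rest. The comparison passes to Leggett's formula in the mean-field limit and survives transverse confinement. A localized barrier behaves differently: for every $N\ge2$ and a sufficiently high barrier, the superfluid fraction first falls and then rises again as the attraction grows.

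## I. Introduction

The superfluid fraction measures how much of a fluid fails to follow a slowly moving container. Leggett bounded it from above by the harmonic mean of the density [1], and later gave a lower estimate [2]. His formula has been tested in modulated condensates [3] and in mean-field calculations for disordered and composite potentials [4]. Beyond mean field, the upper bound can be refined by pair correlations [5], but it can also greatly overestimate the true value [6]. Rigorous results on superfluidity are available in the Gross-Pitaevskii (GP) limit [7].

In a ring, attractive bosons form a bright soliton [8]. Furutani and Salasnich [9] evaluated Leggett's formula on such solitons, analytically for the free ring and numerically with a transverse width, a barrier or a lattice. They found that localization reduces the superfluid fraction. Their analysis is at the mean-field level, while the many-body problem with a barrier has been explored by diagonalization for a few atoms [10]. To our knowledge, no theorem says how the exact superfluid fraction depends on the attraction or the potential.

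In this paper, we give such a theorem for every atom number and coupling. First, we compare the flow energies of two different rings and derive an inequality between different boosts. Next, we determine the strong-coupling and mean-field limits, and we include the transverse width. Finally, we show that attraction always lowers the superfluid fraction in a lattice, but need not do so with a barrier.

Our method treats the atomic worldlines as an XY ferromagnet. The duplication of variables is Ginibre's [11], with phases handled as in Ref. [12] and Gaussian variables as in Ref. [13]. The Cauchy–Schwarz step in Sec. III B follows Regev and Stephens-Davidowitz [14]. Miyao [15] proved related inequalities for ground-state densities. What is new here is the control of the superfluid response.

## II. Attractive bosons with a boost velocity

For a ring of radius $R$ with boost velocity $u$, we set $\Omega=mRu/\hbar$ and measure energies in units of $\hbar^2/2mR^2$. The Hamiltonian is
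$$
H(\Omega)=\sum_{j=1}^N(-i\partial_j-\Omega)^2+W,\qquad W=\sum_jU(\theta_j)+\sum_{i<j}V(\theta_i-\theta_j). \tag{1}
$$
Here $U$ and $V$ are real and $V$ is even. Each is an absolutely convergent Fourier series plus a multiple of $\delta(\theta)$, with Fourier coefficients $\hat U_q$ and $\hat V_q$. The contact interaction of Ref. [9] corresponds to $V=2\pi\gamma\,\delta/(N-1)$, which is attractive for $\gamma<0$.

We call $(U,V)$ *aligned* if $\hat U_q\le0$ and $\hat V_q\le0$ for all $q\ne0$. The attractive contact gas is aligned in the free ring, in a lattice $-U_0\cos l\theta$ with $U_0\geq 0$, and in a delta or periodized Gaussian well.

Let $E(\Omega)$ be the bosonic ground-state energy. The flow energy and the superfluid fraction are
$$
\varepsilon_N(\Omega)=\frac{E(\Omega)-E(0)}{N},\qquad f_N=\lim_{\Omega\to0}\frac{\varepsilon_N(\Omega)}{\Omega^2}. \tag{2}
$$
The angular momentum is $L=N(\Omega-\varepsilon_N'/2)$, so $1-f_N$ is the usual normal fraction.

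The ground state $\Psi$ of $H(0)$ is unique, continuous and positive. Second-order perturbation theory gives the standard variational formula
$$
f_N=\frac1N\min_F\int\Psi^2\sum_j(1+\partial_jF)^2, \tag{3}
$$
where $F$ is real and periodic. The choice $F=\sum_j\sigma(\theta_j)$ gives Leggett's bound in terms of the normalized one-body density $n$,
$$
f_N\le f_{\rm L}[n]\equiv4\pi^2\Big(\int_0^{2\pi}\frac{d\theta}{n}\Big)^{-1}. \tag{4}
$$
For one atom this is an equality, and we write its value as $f_1[U]$. The trial state $\Psi e^{-i\Omega F}$ also gives
$$
\varepsilon_N(\Omega)\le f_N\Omega^2 . \tag{5}
$$

## III. Superfluid fraction from the comparison of two rings

### A. Superfluid fraction under a change of potential and interaction

Our main result is the following. *Let $(U,V)$ be aligned, and let $(\tilde U,\tilde V)$ be any pair, attractive or not, such that*
$$
|\hat{\tilde U}_q|\le|\hat U_q|,\qquad |\hat{\tilde V}_q|\le|\hat V_q|\qquad(q\neq0). \tag{6}
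$$
*Then, for every $N$ and $\Omega$,*
$$
\boxed{\ \tilde\varepsilon_N(\Omega)\ge\varepsilon_N(\Omega),\qquad \tilde f_N\ge f_N .\ } \tag{7}
$$

To prove this, we first truncate the Fourier series at $|q|\le Q$, which preserves Eq. (6). Since the coefficients are bounded,
$$
\Big|\int (U-U_Q)|\psi|^2\Big|\le C\Big(\sum_{|q|>Q}q^{-2}\Big)^{1/2}\|\psi\|_{H^1}^2 ,
$$
and likewise for $V$. The energies and $\Psi$ therefore converge as $Q\to\infty$. Up to irrelevant constants, it suffices to treat finite sums over $\mathbf m\in\mathbb Z^N$,
$$
W=-\sum_{\mathbf m}A_{\mathbf m}\cos(\mathbf m\cdot\boldsymbol\theta),\qquad
\tilde W=-\sum_{\mathbf m}B_{\mathbf m}\cos(\mathbf m\cdot\boldsymbol\theta+2\phi_{\mathbf m}), \tag{8}
$$
with $0\le B_{\mathbf m}\le A_{\mathbf m}$.

Let $E_{\rm d}(\Omega)\le E(\Omega)$ be the ground-state energy without Bose symmetry. At $\Omega=0$ the two energies agree, by positivity. For an aligned system they agree at every $\Omega$. Indeed, the off-diagonal elements of $H(\Omega)$ in the plane-wave basis are then nonpositive. Hence there is a ground state with nonnegative Fourier coefficients, and its symmetrization cannot vanish.

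Let $X_t$ be Brownian motion with generator $\nabla^2$, started uniformly on the torus. Let $\Delta X\in\mathbb R^N$ be its unwrapped displacement during the time $T$. For $\mathbf u\in\mathbb R^N$ define
$$
Z(\mathbf u)=\mathbb E\Big[e^{i\mathbf u\cdot\Delta X}e^{-\int_0^TW(X_t)dt}\Big]. \tag{9}
$$
By the Feynman–Kac formula, this is the expectation of $e^{-T[(-i\nabla-\mathbf u)^2+W]}$ in the constant state. It is therefore positive, and the first exponential may be replaced by a cosine.

For a plane wave $|\mathbf k\rangle$ and $\mathbf 1=(1,\dots,1)$, we have
$$
Z(\Omega\mathbf 1-\mathbf k)=\langle\mathbf k|e^{-TH(\Omega)}|\mathbf k\rangle\le e^{-TE_{\rm d}(\Omega)} . \tag{10}
$$
If $|\mathbf k\rangle$ overlaps a ground state, the reverse inequality holds up to a $T$-independent factor. Such a $\mathbf k$ always exists, and $\mathbf k=0$ works at $\Omega=0$.

We now take independent paths $X$ and $Y$ for the two rings and realize them as
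$$
X=S-D,\qquad Y=S+D .
$$
Here $S$ and $D$ are independent, start uniformly and have generator $\nabla^2/2$. This gives the correct law, because $(s,d)\mapsto(s-d,s+d)$ preserves the uniform measure and the increments are Gaussian.

Put $\alpha=\mathbf m\cdot S_t+\phi_{\mathbf m}$ and $\beta=\mathbf m\cdot D_t+\phi_{\mathbf m}$. Each term of $-W(X_t)-\tilde W(Y_t)$ becomes
$$
A\cos(\alpha-\beta)+B\cos(\alpha+\beta)=(A+B)\cos\alpha\cos\beta+(A-B)\sin\alpha\sin\beta .
$$
Both coefficients are nonnegative. The joint weight thus has the form
$$
K=\exp\int_0^T\sum_\nu g_\nu(S_t)\,g_\nu(D_t)\,dt
$$
with real bounded functions $g_\nu$. For any bounded path functional $P$, expansion of the exponential gives
$$
\mathbb E\big[P(S)\overline{P(D)}K\big]=\sum_{r\ge0}\frac1{r!}\sum_{\nu_1,\dots,\nu_r}\int_{[0,T]^r}\! d^rt\,\Big|\mathbb E\Big[P(S)\prod_{i=1}^r g_{\nu_i}(S_{t_i})\Big]\Big|^2\ge0 . \tag{11}
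$$
In particular,
$$
Z(\mathbf u)\tilde Z(0)-Z(0)\tilde Z(\mathbf u)=2\,\mathbb E\big[\sin(\mathbf u\cdot\Delta S)\sin(\mathbf u\cdot\Delta D)K\big]\ge0 . \tag{12}
$$

Choose $\mathbf u=\Omega\mathbf 1-\mathbf k$, with $|\mathbf k\rangle$ overlapping a ground state of $\tilde H(\Omega)$. Letting $T\to\infty$ and using Eq. (10), we obtain
$$
\tilde E_{\rm d}(\Omega)-\tilde E_{\rm d}(0)\ge E_{\rm d}(\Omega)-E_{\rm d}(0). \tag{13}
$$
The right side equals $N\varepsilon_N$ and the left side is at most $N\tilde\varepsilon_N$. This proves Eq. (7).

We will also need the equal-time version. Taking $P(S)=\sin(\mathbf m\cdot S_{T/2})$ and $T\to\infty$ gives, for the ground states at rest,
$$
\langle\cos\mathbf m\cdot\boldsymbol\theta\rangle_W\ge\langle\cos\mathbf m\cdot\boldsymbol\theta\rangle_{\tilde W}. \tag{14}
$$

Equations (13) and (14) do not require $\tilde W$ to be permutation symmetric. We may therefore switch off the interaction between two groups of atoms. For a fixed aligned pair $(U,V)$, this shows that the number of superfluid atoms is subadditive:
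$$
(N+M)f_{N+M}\le Nf_N+Mf_M .
$$

### B. Superfluid fraction with a finite boost

For an aligned system, take $\tilde W=W$ and $P_{\mathbf w}(S)=e^{i\mathbf w\cdot\Delta S}$. Then
$$
Z(\mathbf u)Z(\mathbf v)=\mathbb E\big[P_{\mathbf u+\mathbf v}(S)\overline{P_{\mathbf u-\mathbf v}(D)}K\big].
$$
Equation (11) defines a positive Hermitian form, so the Cauchy–Schwarz inequality gives
$$
Z(\mathbf u)^2Z(\mathbf v)^2\le Z(\mathbf u+\mathbf v)Z(\mathbf u-\mathbf v)Z(0)^2 .
$$
Choose $\mathbf u$ and $\mathbf v$ so that Eq. (10) is saturated up to a constant at the boosts $\Omega$ and $\Omega'$. The limit $T\to\infty$ yields
$$
\varepsilon_N(\Omega+\Omega')+\varepsilon_N(\Omega-\Omega')\le2\varepsilon_N(\Omega)+2\varepsilon_N(\Omega'). \tag{15}
$$
Applying Eq. (5) to the last term shows that the continuous function $f_N\Omega^2-\varepsilon_N(\Omega)$ is midpoint convex, and hence convex. Wherever the angular momentum is defined, we conclude that
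$$
L(\Omega_2)-L(\Omega_1)\ge N(1-f_N)(\Omega_2-\Omega_1)\qquad(\Omega_2>\Omega_1). \tag{16}
$$
The moment of inertia is thus smallest at rest, and the differential superfluid fraction at any boost is at most $f_N$.

### C. Superfluid fraction in the strong-coupling regime

For the contact gas in any potential $U$, aligned or not, we show that
$$
\lim_{\gamma\to-\infty}f_N=f_1[N^2U]. \tag{17}
$$

Use the coordinates $s=\theta_1$ and $y_j=\theta_j-\theta_1$ for $j\geq 2$, so that $\partial_s=\sum_j\partial_j$. Let $\chi(y)$ and $E^0$ be the ground state and energy for $U=0$. Let $\phi>0$ and $\lambda$ be those of $h=-\partial_s^2+N^2U(s)$.

Write $\Psi=G\chi$. Since $|\nabla G|^2\ge(\partial_sG)^2/N$,
$$
E(0)-E^0=\int\chi^2|\nabla G|^2+N\langle U(\theta_1)\rangle\ge\frac1N\langle\Psi,h\Psi\rangle\ge\frac\lambda N . \tag{18}
$$

By Eq. (14), $\langle\cos(\theta_1-\theta_2)\rangle_\chi$ is at least its value when only atoms 1 and 2 interact. That ground state is proportional to $\cosh\kappa(y_2-\pi)$ on $[0,2\pi]$, with $\kappa\to\infty$. Hence $\chi^2$ concentrates at $y=0$. The trial function $G=N^{-1}\sum_j\phi(\theta_j)$ then gives $\limsup\,(E(0)-E^0)\le\lambda/N$.

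It follows that $\langle\Psi,(h-\lambda)\Psi\rangle\to0$. The spectral gap of $h$ and the one-dimensional Sobolev inequality imply
$$
\Psi=\phi(s)\xi(y)+\mathcal R,\qquad \int dy\,\sup_s|\mathcal R|^2\to0 ,
$$
with $\xi\ge0$ and $\int\xi^2\to1$. The density converges uniformly to $\phi^2$, so Eq. (4) gives the upper bound in Eq. (17).

For the lower bound, we keep only the $s$ derivative in Eq. (3), which gives
$$
f_N\ge\int dy\,4\pi^2\Big(\int ds\,\Psi^{-2}\Big)^{-1}.
$$
Fix $0<\eta<1$. Where $\sup_s|\mathcal R|\le\eta\,\xi\min\phi$, the integrand is at least $(1-\eta)^2\xi^2f_{\rm L}[\phi^2]$. The integral of $\xi^2$ over the remaining $y$ tends to zero. Letting $\eta\to0$ proves Eq. (17).

### D. Superfluid fraction in the mean-field regime

Let $V=v/(N-1)$ with $v$ fixed, and let $e(\Omega)$ be the minimum of the corresponding GP functional $\mathcal E_\Omega$. We use the mean-field theorem for confined bosons [16, Sec. 3], which applies when the one-body operator has compact resolvent and the interaction has relative form bound zero. It states that $E(\Omega)/N\to e(\Omega)$. It also states that, along subsequences, all reduced density matrices converge in trace norm to those of a mixture of product states of GP minimizers.

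Minimizing over the phase at fixed density gives, for $|\Omega|\le1/2$,
$$
e(\Omega)=\min_n\big\{\mathcal E_0[\sqrt n]+\Omega^2f_{\rm L}[n]\big\},
$$
where $f_{\rm L}=0$ if $n$ has a node. As $\Omega\to0$, the minimizers converge uniformly along subsequences to ground-state densities at rest, which are positive. Therefore
$$
f_{\rm GP}\equiv\lim_{\Omega\to0}\frac{e(\Omega)-e(0)}{\Omega^2}=\min f_{\rm L}[n],
$$
with the minimum taken over those densities. This is the quantity computed in Ref. [9]. Taking $N\to\infty$ and then $\Omega\to0$ in Eq. (7), we obtain
$$
\tilde f_{\rm GP}\ge f_{\rm GP}. \tag{19}
$$
No uniqueness assumption is needed, so Eq. (19) holds across symmetry-breaking transitions.

The order of limits matters for the free ring, where translation invariance gives $f_N=1$. It does not matter if there are finitely many ground-state densities $n_a$ with a common Leggett fraction, as for solitons related by lattice translations. In that case
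$$
\lim_{N\to\infty}f_N=f_{\rm GP}. \tag{20}
$$

Indeed, Eq. (5) gives $\liminf f_N\ge f_{\rm GP}$. For the converse, let $\sigma_a$ be the optimal one-body phase for $n_a$. Let $M$ be a finite vector of empirical Fourier moments whose expected values $M_a$ distinguish the $n_a$. Choose smooth, compactly supported functions $\eta_a$ with $\eta_a=\delta_{ab}$ near $M_b$, and insert
$$
F=\sum_a\eta_a(M)\sum_j\sigma_a(\theta_j)
$$
in Eq. (3). Since $\partial_jM=O(1/N)$, the derivatives $\partial_jF$ are uniformly bounded. They equal $\sigma_a'(\theta_j)$ when $M$ is near $M_a$. By the mean-field theorem, the empirical density approaches the set $\{n_a\}$ in probability. Hence $\limsup f_N\le f_{\rm GP}$.

## IV. Effects of the transverse width

Give each atom a harmonically confined coordinate $\mathbf r\in\mathbb R^2$, and take
$$
V(\theta,\mathbf r)=-\sum_q\int\cos(q\theta+\mathbf p\cdot\mathbf r)\,\nu_q(d\mathbf p),
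$$
where $\nu$ is a finite positive measure. A Gaussian attraction is an example. Equations (7) and (15) remain valid for any transverse width, with the second condition in Eq. (6) replaced by $|\tilde\nu|\le\nu$.

To see this, append to each path the stationary Ornstein–Uhlenbeck process of the transverse oscillator. This process is centered and Gaussian, so the representation by $S\mp D$ still holds. In Eq. (10), multiply the plane waves by the transverse ground state and allow real transverse components of $\mathbf k$. These states span the Hilbert space. Finally, the oscillator is also a Schrödinger operator in momentum space. Taking the modulus of the Fourier transform therefore does not raise the energy of an aligned system, and again $E_{\rm d}=E$.

Reference [9] instead uses the nonpolynomial Schrödinger equation [17], varying $a=a_\perp/R$ at fixed $\gamma<0$. At rest this equation reads
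$$
[-\partial_\theta^2-g_a(n)]\varphi=\mu\varphi,\qquad 
g_a(n)=\frac1{a^2}\Big[2-\frac{2-3z}{\sqrt{1-z}}\Big],
$$
with $n=\varphi^2$ and $z=\pi|\gamma|a^2n<1$. Consider a branch $n_a$ of even positive solutions, continuous in the uniform norm, that starts from the dnoidal soliton at $a=0$. *As long as the second variation at fixed norm is strictly positive on real even perturbations, $f_{\rm L}[n_a]$ is nonincreasing in $a$.* This proves the trend found numerically in Ref. [9].

For the proof, write $2\sqrt{1-z}=2-\sum_{k\ge1}c_kz^k$ with $c_k>0$. Then
$$
g_a(n)=\sum_{k\ge1}(k+1)c_k(\pi|\gamma|)^ka^{2k-2}n^k . \tag{21}
$$
Write $n\preceq n'$ if $\hat n_q\le\hat n'_q$ for all $q$. For $0\preceq n\preceq n'$ and $a\le a'$, Eq. (21) gives $0\preceq g_a(n)\preceq g_{a'}(n')$.

Let $\mathcal T_a(n)$ be the ground-state density in the potential $-g_a(n)$, so that $n_a$ is a fixed point. Equation (14) for one atom gives $\mathcal T_a(n)\preceq\mathcal T_{a'}(n')$.

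The derivative of $\mathcal T_a$ at $n_a$ is the compact map
$$
w\mapsto2\varphi\,h^{-1}\Pi(\varphi g_a'w),
$$
where now $h=-\partial_\theta^2-g_a(n_a)-\mu$ and $\Pi$ projects out $\varphi$. Its nonzero eigenvalues are those of $2h^{-1/2}\Pi\, n_ag_a'\,\Pi h^{-1/2}$. They lie in $(0,1)$, because the second variation is $h-2n_ag_a'$. In an equivalent norm on even continuous functions, $\mathcal T_{a'}$ is therefore a contraction near $n_a$ when $a'$ is close to $a$.

If $n_a\succeq0$ and $a'$ is slightly larger than $a$, the iterates $\mathcal T_{a'}^k(n_a)$ increase to $n_{a'}$. The dnoidal density has positive Fourier coefficients, and the order is closed under uniform limits. Thus $n_a$ and $g_a(n_a)$ increase along the whole branch. Equation (7) for one atom now gives the claim.

## V. Effects of a potential along the ring

### A. Periodic potential

Consider the contact gas with $N\ge2$ in a nonconstant aligned potential. This includes the lattice $U_0\cos l\theta$ of Ref. [9], after a translation. *The exact superfluid fraction decreases strictly with the attraction and with the amplitude of $U$. For every $\gamma<0$,*
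$$
f_1[N^2U]<f_N<f_1[U], \tag{22}
$$
*and both bounds are sharp.*

Monotonicity follows from Eq. (7). The endpoints are the noninteracting value and Eq. (17).

For strictness, note that $f_N$ is real analytic in both parameters because the ground state is simple. A monotone analytic function is either strictly monotone or constant. The function $f_1[tU]$ equals one at $t=0$ and is smaller for $t>0$, so it decreases strictly. The endpoints in Eq. (22) therefore differ, which gives strictness in $\gamma$. Likewise $f_N[tU]$ equals one at $t=0$ and is at most $f_1[tU]<1$ for $t>0$, which gives strictness in the amplitude.

Equation (7) also shows that a repulsive gas in this potential has a superfluid fraction at least as large as an attractive gas with the same $|\gamma|$.

### B. Single barrier

A delta or periodized Gaussian barrier has the same Fourier moduli as the well of opposite sign. For an attractive gas, Eq. (7) shows that the barrier gives a superfluid fraction at least as large as the well.

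Monotonicity in $\gamma$, however, fails. Let $U=b\,\delta(\theta)$ and $V=-2c\,\delta$, where $c=\pi|\gamma|/(N-1)$. *For every $N\ge2$, as $b\to\infty$,*
$$
b f_N\to
\begin{cases}
\pi, & c=0,\\
0, & c=b^{1/(2N+4)},\\
\pi/N^2, & c=\infty .
\end{cases} \tag{23}
$$
In the last line the limit $c\to\infty$ is taken first. For a high barrier the superfluid fraction thus falls, and then recovers by an arbitrarily large factor. At intermediate attraction the atoms must cross one at a time against their binding, whereas at infinite attraction they cross together. For repulsive bosons, the persistent current is known to have a maximum at intermediate coupling instead [18].

One atom with barrier $B\delta$ has the ground state $\cos k(\theta-\pi)$, with $2k\tan\pi k=B$. Hence
$$
f_1[B\delta]=\frac{4\pi^2k^2}{B\,[\pi+\sin(2\pi k)/2k]}\sim\frac\pi B .
$$
Together with Eq. (17), this gives the first and third lines of Eq. (23). We now prove the second. Below, $c$ is large and the constants $C$ depend only on $N$.

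On the line, $k$ atoms have the ground state $\exp(-\frac c2\sum_{i<j}|x_i-x_j|)$, with energy $-\beta_kc^2$ and $\beta_k=k(k^2-1)/12$ [19]. Multiplying the $N$-atom state by a fixed smooth cutoff supported away from the barrier gives
$$
E\equiv E(0)\le-\beta_Nc^2+C .
$$

Let $\mathcal A_t$ and $\mathcal L_t$ be the total local times of pair contacts and barrier contacts. The Feynman–Kac formula reads
$$
\Psi(x)=\mathbb E_x\big[e^{Et+2c\mathcal A_t-b\mathcal L_t}\Psi(X_t)\big]. \tag{24}
$$
Take $t=c^{-2}$. Khas'minskii's lemma gives $\mathbb E_xe^{8c\mathcal A_t}\le C$, and the heat kernel is at most $Cc^N$. The Cauchy–Schwarz inequality then gives $\Psi\le Cc^{N/2}$ everywhere.

If one atom starts within $1/b$ of the barrier, Lévy's law for the local time gives $\mathbb E_xe^{-b\mathcal L_t}\le Cc/b$. Hölder's inequality with exponents $4$ and $4/3$ yields, at such points,
$$
\Psi\le C\rho,\qquad \rho=c^{N/2}(c/b)^{3/4}. \tag{25}
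$$

Next, cut the ring at the barrier and take $x\in[0,2\pi]^N$ with $\max x_j-\min x_j\ge1$. A gap of at least $1/N$ separates the atoms into groups of sizes $k$ and $N-k$. Stop Eq. (24) at the first time $\tau$ when an atom reaches the barrier or the two groups meet. Until then only the local time $\mathcal A'_t$ within the groups contributes, and the paths may be taken on the line.

For $k$ paths on the line starting at one point, $t^{-1}\ln\mathbb E\,e^{2c\mathcal A_t}\to\beta_kc^2$ [20]. Coincident starting points maximize this expectation, because $\delta$ has a positive Fourier transform. By Brownian scaling, for $p\ge1$ and $\eta>0$,
$$
\mathbb E_xe^{2pc\mathcal A'_t}\le C_{p,\eta}\exp\big\{[p^2(\beta_k+\beta_{N-k})+\eta]c^2t\big\}.
$$
Now $\beta_N-\beta_k-\beta_{N-k}=Nk(N-k)/4\ge1/2$, while $E+c^2/8\le-(\beta_N-\frac14)c^2$. Choose $p>1$ close to one and $\eta$ small. Summing over time intervals of length $c^{-2}$ shows that
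$$
\mathcal Y=\sup_{t\ge0}e^{(E+c^2/8)t+2c\mathcal A_t'}
$$
satisfies $\mathbb E\,\mathcal Y^p\le C$. This justifies the stopping and gives
$$
\Psi(x)\le\mathbb E_x\big[\mathcal Y e^{-c^2\tau/8}\Psi(X_\tau)\big].
$$

Paths stopped at the barrier contribute at most $C\rho$, by Eq. (25). For the others we use Hölder's inequality. Two paths at distance $g$ have a meeting time with Laplace transform $\mathbb E\,e^{-\lambda\tau}=e^{-g\sqrt{\lambda/2}}$, and here $g\ge1/N$. Therefore
$$
\Psi(x)\le C\rho+Cc^{N/2}e^{-c/C}. \tag{26}
$$

It remains to choose $F$ in Eq. (3). If the atoms lie in an arc of length $w<2$, lift them to real coordinates $x_j$ in that arc. Set $I=[\min x_j-1/b,\ \max x_j+1/b]$ and
$$
F=\zeta(w)\Big[\frac{2\pi N}{|I|}\int_I\Big\lfloor\frac{s}{2\pi}\Big\rfloor ds-\sum_jx_j\Big].
$$
Here $\zeta$ is a Lipschitz cutoff, equal to one for $w\le1$ and zero for $w\ge2$. Set $F=0$ on all other configurations. This function is independent of the lift, periodic and Lipschitz.

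If $w<1$ and $I$ avoids the barrier, then $1+\partial_jF=0$ for all $j$. At every other configuration, Eq. (25) or Eq. (26) applies. Moreover,
$$
|\mathbf 1+\nabla F|\le \frac{C}{r+1/b},
$$
where $r$ is the distance to the configuration with all atoms at the barrier. This holds because the averaged floor function has gradient at most $C/|I|$, and it varies only when $I$ meets the barrier, in which case $r\le\sqrt N|I|$.

Since $\int(r+1/b)^{-2}\le C\ln b$ for $N\ge2$, we arrive at
$$
f_N\le C\big(\rho^2+c^Ne^{-c/C}\big)\ln b .
$$
For $b=c^{2N+4}$ we have $b\rho^2=c^{-1/2}$, so $bf_N\to0$. This completes the proof of Eq. (23).

At fixed couplings, $f_N$ is continuous under convergence of the potential in form norm. The nonmonotonicity therefore persists for a sufficiently narrow Gaussian barrier of the same area.

## VI. Conclusion

We proved a comparison principle for the exact superfluid fraction and flow energy of bosons in a ring, valid for every atom number and boost. For aligned potentials it turns the decrease of Leggett's formula observed in Ref. [9] into a many-body theorem, with the sharp bounds of Eq. (22). It extends to a finite transverse width, and it gives the monotonicity of the stable nonpolynomial soliton branch.

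The sign condition cannot be dropped. With a high barrier, the exact superfluid fraction is reentrant for every $N\ge2$. Our results concern zero temperature, and we have not located the minimum of $f_N$ in the presence of a barrier. Whether the comparison survives Bose exchange at positive temperature remains open.
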